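\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title[Kronecker coefficients over finite fields]
{Kronecker coefficients for partial linear bijections\\ and finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semigroup of linear bijections between subspaces of $\mathbb{F}_q^n$ is the common linear analogue of the symmetric inverse semigroup and its dual. We prove that, for $q$ larger than an absolute constant, the Kronecker coefficients of its unipotent simple modules are in $\SP$. In particular, for such $q$, the multiplicities in tensor products of unipotent characters of $GL_n(q)$ have a combinatorial interpretation, with no restriction on the three partitions.
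\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The Kronecker problem asks for a combinatorial interpretation of the multiplicities in tensor products of Specht modules. A standard way to make this precise is to ask whether these multiplicities belong to the class $\SP$, that is, whether they count objects which can be recognized in polynomial time, see \cite{Pa}. The answer is positive if one of the three partitions is a hook, see \cite{Bl}, and there is a recent rule for the case where one of them has two rows, see \cite{GF}. Pak and Slonim give an interpretation for almost all triples of partitions in \cite{PS}. They expect that none exists for all triples.

Mazorchuk and Srivastava \cite{MS} studied the corresponding problem for the inverse semigroup $IS_n$ of bijections between subsets of a finite set and for the inverse semigroup $I_n^*$ of bijections between its quotients. They reduced it to questions about finite groups. These questions include the classical Kronecker problem and remain open.

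In this paper we replace the finite set by a vector space over $\mathbb{F}_q$. Subspaces and quotients are then exchanged by duality, so $IS_n$ and $I_n^*$ have the same linear analogue, which we denote by $IS_n(q)$. Its unipotent simple modules are indexed by partitions of size at most $n$, just like the simple $IS_n$-modules. For $\lambda\vdash k$, $\mu\vdash l$ and $\nu\vdash m$, we thus get a Kronecker coefficient $\mathbf{k}_{\lambda,\mu}^\nu(q)$. If $k=l=m$, it is a multiplicity in the tensor product of two unipotent characters of $GL_m(q)$. If $m=k+l$, it is a multiplicity in the restriction of a unipotent character of $GL_m(q)$ to $GL_k(q)\times GL_l(q)$.

Our main result, Theorem~\ref{thm1}, solves the linear problem, including its group-theoretic part:
\begin{center}
\emph{There is an absolute constant $q_0$ such that the coefficients $\mathbf{k}_{\lambda,\mu}^\nu(q)$,\\ for all $q\geq q_0$ and all $\lambda,\mu,\nu$, are given by one function in $\SP$.}
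\end{center}
We do not compute $q_0$, and we do not obtain a rule for symmetric groups.

The closest earlier work is due to Letellier \cite{Le} and builds on the connection between $GL_m(q)$ and star-shaped quivers developed by Hausel, Letellier and Rodriguez-Villegas \cite{HLR}. For $k=l=m$, Letellier proved that $\mathbf{k}_{\lambda,\mu}^\nu(q)$ is a polynomial in $q$ with non-negative integer coefficients, as had been observed for small $m$ by Hiss, L\"ubeck and Mattig. His formula involves intersection cohomology of quiver varieties, plethysm and the classical Kronecker coefficients, so it does not provide objects to count.

The proof has two parts. In Sections~\ref{s3} and~\ref{s4} we show that, for every $q$, the number $\mathbf{k}_{\lambda,\mu}^\nu(q)$ counts certain words, see Theorem~\ref{thm2}. The letters are the simple roots of the Borcherds algebra which Sevenhant and Van den Bergh \cite{SV} attach to a quiver, and the condition on a word comes from a crystal. This is not yet a combinatorial interpretation, because the number $c_\alpha(q)$ of letters of degree $\alpha$ is only given by an alternating sum.

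The main work is to prove that $c_\alpha(q)$ is in $\SP$. Here $\alpha$ is a triple of partitions of $n$ whose first parts add up to at most $n$. Section~\ref{s5} contains some inequalities for such triples. In Section~\ref{s6} we use them to prove a dichotomy: either $c_\alpha(q)$ can be computed in polynomial time, or it has an explicit main term which pays for all the negative terms. The idea of the final step is the effective subtraction of Pak and Robichaux, as used in \cite{PS}. As there, the objects produced by this step are formal labels. Section~\ref{s2} collects the tools.

\section{Preliminaries}\label{s2}

All modules are complex. A function is in $\SP$ if its value is the number of strings, of length polynomial in the input, which pass a polynomial time test. These strings are called \emph{witnesses}. Partitions are written in unary and $q$ in binary. All implied constants are absolute.

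\subsection{Series}\label{s2.1}

When $q$ is an indeterminate, we put $t=q^{-1}$. For $f=\sum f_kt^k\in\mathbb{Q}((t))$, we write $\deg f$ for its degree in $q$ and set $\|f\|=\sum|f_k|2^{-k}$. This norm is submultiplicative. A product of factors $(1-t^h)^{\pm1}$ with distinct $h\geq1$ has norm at most $4$. We put $(t)_m=(1-t)\cdots(1-t^m)$.

Let $\psi_d$ raise $q$ and all other variables to the power $d$. For $y\in\mathbb{Z}[q]$, define $y_d\in\mathbb{Q}[q]$ by $\sum_{d\mid k}dy_d=\psi_k(y)$. For a power series $F$ over $\mathbb{Q}((t))$ with constant term $1$, set
\[
\Pow(F,y)=\prod_{d\geq1}\psi_d(F)^{y_d}.
\]
This operation takes products in $F$ and sums in $y$ to products. For a monomial $z$, which may involve $t$, we have $\Pow(1-z,q^i)=1-q^iz$. Factoring $F$ into powers of such binomials shows that $\Pow(F,y)$ has coefficients in $\mathbb{Z}((t))$ whenever $F$ does.

\subsection{Hall--Littlewood functions}\label{s2.2}

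We use the notation of \cite[Chapter~III]{Mac}. Thus $\mathrm{n}(\kappa)=\sum_i\binom{\kappa_i'}{2}$, $b_\kappa=\prod_i(t)_{\kappa_i'-\kappa_{i+1}'}$ and
\begin{equation}\label{eq1}
Q'_\kappa=b_\kappa P_\kappa[X/(1-t)]=\sum_S t^{\ch(S)}s_{\mathrm{shape}(S)},
\end{equation}
where $S$ runs over semistandard tableaux of content $\kappa$ and $\ch$ is the charge. Let $H_\mu=\prod(1-t^h)$, the product being over the hook lengths of $\mu$. Then
\begin{equation}\label{eq2}
\langle Q'_{(1^m)},s_\mu\rangle=t^{\mathrm{n}(\mu')}(t)_m/H_\mu .
\end{equation}
Removing a box only changes the hook lengths in one row and one column. Hence $\|H_\lambda/H_\mu\|\leq 256^{|\lambda/\mu|}$ for $\mu\subset\lambda$.

Let $\kappa$ have columns $\pi_0\geq\pi_1\geq\dots\geq\pi_l>0$ and put $d_i=\pi_{i-1}-\pi_i$. The inverse Pieri formula of Lassalle and Schlosser \cite[Section~7]{LS} says that $P_\kappa=\sum_\rho C_{\kappa\rho}\,e_{|\kappa|-|\rho|}P_\rho$. Here $\rho$ runs over the partitions with columns $\pi_1-\theta_1,\dots,\pi_l-\theta_l$, where all $\theta_i\geq0$, and
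\[
C_{\kappa\rho}=\prod_{i=1}^l(-1)^{\theta_i}t^{\binom{\theta_i}{2}}\frac{(t)_{d_i+\theta_i}}{(t)_{d_i}(t)_{\theta_i}}\ \cdot\ \sum_{k=0}^l\prod_{i=1}^k\frac{t^{\theta_i}-1}{1-t^{-d_i-\theta_i}} .
\]
The last fraction is read as $0$ if $\theta_i=0$. (In \cite{LS} the last column is removed. Our version follows by working in $N\geq|\kappa|$ variables and inverting them, which replaces each column length $\pi_i$ by $N-\pi_i$.) Consequently,
\begin{equation}\label{eq3}
Q'_\kappa=\sum_\rho R_{\kappa\rho}\,Q'_{(1^{|\kappa|-|\rho|})}\,Q'_\rho,
\end{equation}
where the explicit series $R_{\kappa\rho}=C_{\kappa\rho}b_\kappa/\big((t)_{|\kappa|-|\rho|}b_\rho\big)$ lies in $\mathbb{Z}[[t]]$ and has norm $2^{O(l+1)}$.

\subsection{Energy}\label{s2.3}

For non-negative integer vectors $u$ and $\pi$ with the same sum, let $\en(u,\pi)$ be the minimum of $\sum_{i,j}\binom{m_{ij}}{2}$ over all non-negative integer matrices $(m_{ij})$ with row sums $u$ and column sums $\pi$.

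If one row has a larger sum than another, then it has a larger entry in some column. Moving a unit from the larger of these two entries to the smaller does not increase $\sum\binom{m_{ij}}{2}$. We call this a \emph{transfer}. Transfers between columns are defined in the same way. It follows that $\en(u,\pi)\geq\en(v,\pi)$ whenever $u$ dominates $v$ after sorting.

\begin{lemma}\label{lem1}
A semistandard tableau $S$ of shape $\xi$ and content $\kappa$ has $\ch(S)\geq\en(\xi,\kappa')$.
\end{lemma}

\begin{proof}
To compute the charge, one splits the reading word into standard subwords of lengths $\kappa_1',\kappa_2',\dots$ and adds up the indices of all letters. Within a subword, the index goes up exactly when $r+1$ stands to the right of $r$. So the $m_{ij}$ letters of the $j$-th subword which lie in row $i$ have distinct non-negative indices. They contribute at least $\binom{m_{ij}}{2}$.
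\end{proof}

\section{Partial linear bijections}\label{s3}

\subsection{The semigroup $IS_n(q)$ and its simple modules}\label{s3.1}

Let $IS_n(q)$ consist of all linear bijections between subspaces of $\mathbb{F}_q^n$, composed as partial maps. Taking inverse transposes identifies it with the semigroup of linear bijections between quotients of the dual space. Its maximal subgroups are isomorphic to $GL_k(q)$, where $0\leq k\leq n$.

A $GL_k(q)$-module $Y$ can be viewed as a functor $K\mapsto Y(K)$ on $k$-dimensional spaces and their isomorphisms. Put $\mathbf{N}(Y)=\bigoplus_KY(K)$, where $K$ runs over the $k$-dimensional subspaces of $\mathbb{F}_q^n$. An element $\sigma\in IS_n(q)$ maps $Y(K)$ to $Y(\sigma K)$ if $K\subset\mathrm{dom}(\sigma)$, and kills it otherwise. The modules $\mathbf{N}(Y)$ with $Y$ simple form a complete irredundant list of simple $IS_n(q)$-modules, see \cite[Chapter~9]{St}.

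A \emph{flag of type $u$} is a chain $V=V_0\supset V_1\supset\cdots$ with $\dim V_{i-1}/V_i=u_i$, ending at zero. The character of the unipotent $GL_k(q)$-module $\mathbf{S}^\lambda$ is obtained from the Jacobi--Trudi expansion of $s_\lambda$ by replacing each $h_u$ with the permutation character on flags of type $u$. We set $\mathbf{N}^\lambda=\mathbf{N}(\mathbf{S}^\lambda)$.

\subsection{Kronecker coefficients for $IS_n(q)$}\label{s3.2}

For $\lambda\vdash k$, $\mu\vdash l$ and $\nu\vdash m$, where $k,l,m\leq n$, let $\mathbf{k}_{\lambda,\mu}^\nu(q)$ be the multiplicity of $\mathbf{N}^\nu$ in $\mathbf{N}^\lambda\otimes\mathbf{N}^\mu$. The definitions give
\begin{equation}\label{eq4}
\mathbf{N}^\lambda\otimes\mathbf{N}^\mu\cong\bigoplus_m\mathbf{N}(Y_m),\qquad
Y_m=\bigoplus_{K_1+K_2=\mathbb{F}_q^m}\mathbf{S}^\lambda(K_1)\otimes\mathbf{S}^\mu(K_2).
\end{equation}
So $\mathbf{k}_{\lambda,\mu}^\nu(q)=[Y_m:\mathbf{S}^\nu]$ does not depend on $n$, and it vanishes unless $\max\{k,l\}\leq m\leq k+l$. For $k=l=m$, it equals $[\mathbf{S}^\lambda\otimes\mathbf{S}^\mu:\mathbf{S}^\nu]$.

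\begin{theorem}\label{thm1}
There are an absolute constant $q_0$ and a function in $\SP$ whose value at $(q,\lambda,\mu,\nu)$ equals $\mathbf{k}_{\lambda,\mu}^\nu(q)$, for all prime powers $q\geq q_0$ and all partitions $\lambda$, $\mu$ and $\nu$.
\end{theorem}

The proof is completed in Subsection~\ref{s6.4}.

\subsection{Triples of flags}\label{s3.3}

Take three alphabets $X_a=(x_{a,1},x_{a,2},\dots)$, where $a=1,2,3$. Let $U=\sum U_\beta x^\beta$, where $\beta=(\beta^1,\beta^2,\beta^3)$ runs over triples of weak compositions of the same integer $|\beta|$, and $U_\beta$ is the number of $GL_{|\beta|}(q)$-orbits on triples of flags of types $\beta^1,\beta^2,\beta^3$. The series $U$ is symmetric in each alphabet and its coefficients lie in $\mathbb{Z}[q]$, see \cite{Le}.

A unipotent matrix of type $\kappa$ has a centralizer of order $q^{2\mathrm{n}(\kappa)+|\kappa|}b_\kappa$, and its stable flags are enumerated by $q^{\mathrm{n}(\kappa)}Q'_\kappa$. Burnside's lemma and primary decomposition therefore give the known formula (compare \cite{HLR,Le})
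\begin{equation}\label{eq5}
U=\Pow(\Omega,q-1),\qquad \Omega=\sum_\kappa\Omega_\kappa,\qquad
\Omega_\kappa=\frac{q^{\mathrm{n}(\kappa)-|\kappa|}}{b_\kappa}\prod_{a=1}^3Q'_\kappa(X_a).
\end{equation}

Until the end of Section~\ref{s4}, fix $\lambda\vdash k$, $\mu\vdash l$ and $\nu\vdash m$ with $k,l\leq m$ and $m\geq1$. Keep $N=m+1$ variables in each alphabet, and put
\[
\tau=\big((m-k,\lambda_1,\lambda_2,\dots),\ (m-l,\mu_1,\mu_2,\dots),\ \nu\big),
\]
\[
\Delta_J=\prod_{i}(1-x_{1,1}x_{2,1}x_{3,i})\ \prod_{i<j}\Big(1-\frac{x_{3,j}}{x_{3,i}}\Big)\ \prod_{a=1,2}\ \prod_{2\leq i<j}\Big(1-\frac{x_{a,j}}{x_{a,i}}\Big).
\]

\begin{lemma}\label{lem2}
We have $\mathbf{k}_{\lambda,\mu}^\nu(q)=[x^\tau]\,\Delta_JU$.
\end{lemma}

\begin{proof}
For a triple of flags in $V$, let $K_1$ and $K_2$ be the members $V_1$ of the first two flags. Call the triple \emph{spanning} if $K_1+K_2=V$. If it is not spanning, take a functional $\varphi\neq0$ vanishing on $K_1+K_2$. Choose $v$ with $\varphi(v)\neq0$ in the smallest possible member of the third flag. The decomposition $V=\ker\varphi\oplus\mathbb{F}_qv$ is then compatible with all three flags. So the non-spanning indecomposable triples are one-dimensional, with monomials $x_{1,1}x_{2,1}x_{3,i}$. By the Krull--Schmidt theorem, the orbits of spanning triples are enumerated by $U\prod_i(1-x_{1,1}x_{2,1}x_{3,i})$.

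If we replace $\mathbf{S}^\lambda$, $\mathbf{S}^\mu$ and $\mathbf{S}^\nu$ by permutation modules on flags, then the inner product of $Y_m$ with the third module counts orbits of spanning triples. The remaining factors of $\Delta_J$ perform the three Jacobi--Trudi expansions.
\end{proof}

\section{A crystal rule}\label{s4}

\subsection{The star-shaped quiver}\label{s4.1}

Consider the quiver with a central vertex $0$ and three arms with vertices $(a,1),\dots,(a,N-1)$, oriented towards the center. Denote its vertex set by $I$. We identify its root lattice with the triples $\beta$ of vectors in $\mathbb{Z}^N$ having the same sum $|\beta|$, called the \emph{level} of $\beta$. The simple root at $0$ is $(\mathbf{e}_1,\mathbf{e}_1,\mathbf{e}_1)$, and the one at $(a,i)$ is $\mathbf{e}_{i+1}-\mathbf{e}_i$, placed in the $a$-th component. The Cartan form becomes the even form
\[
(\beta,\gamma)=\sum_{a,i}\beta^a_i\gamma^a_i-|\beta||\gamma|,
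\]
which is positive definite on vectors of level zero.

A non-zero non-negative combination $\alpha$ of simple roots is \emph{fundamental} if it pairs non-positively with all simple roots. Equivalently, $\alpha$ is a triple of partitions of some $n>0$ with $\alpha_1^1+\alpha_1^2+\alpha_1^3\leq n$.

Let $M$ be the generating series for isomorphism classes of $\mathbb{F}_q$-representations of the quiver. An indecomposable representation is either supported on one arm or is a triple of flags. Hence
\[
M=U/\Delta,\qquad\text{where}\qquad \Delta=\prod_a\prod_{i<j}(1-x_{a,j}/x_{a,i}).
\]

\subsection{The Borcherds algebra}\label{s4.2}

We use the following consequence of the description of the Hall algebra in \cite{SV}, see also \cite{DX,BS}. For every prime power $q$, there are integers $c_\alpha(q)\geq0$, indexed by the fundamental vectors, with the property below.

Choose sets $\mathcal{C}_\alpha$ of cardinality $c_\alpha(q)$ and put $\tilde I=I\sqcup\bigsqcup_\alpha\mathcal{C}_\alpha$. The \emph{degree} $\beta_i$ of $i\in\tilde I$ is the corresponding simple root if $i\in I$, and is $\alpha$ if $i\in\mathcal{C}_\alpha$. Let $\mathfrak{g}$ be the Borcherds algebra with Cartan matrix $\big((\beta_i,\beta_j)\big)_{i,j\in\tilde I}$. Then $M$ is the Hilbert series, with respect to the degree, of the enveloping algebra of the positive part of $\mathfrak{g}$.

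For a fundamental $\alpha$, define
\[
\mathbf{c}_\alpha=-[x^\alpha]M^{-1}=-\Big\langle\Pow(\Omega,1-q),\prod_as_{\alpha^a}(X_a)\Big\rangle\in\mathbb{Z}[q].
\]

\begin{lemma}\label{lem3}
If $(\alpha,\alpha)<0$, then $c_\alpha(q)=\mathbf{c}_\alpha(q)$. If $(\alpha,\alpha)=0$, then $-\mathbf{c}_\alpha(q)$ is the coefficient of $x^\alpha$ in $\prod_\beta(1-x^\beta)^{c_\beta(q)}$, where $\beta$ runs over the fundamental vectors proportional to $\alpha$.
\end{lemma}

\begin{proof}
By the denominator formula of \cite{Bo},
\[
M^{-1}=\sum_{w,S}\mathrm{sgn}(w)(-1)^{|S|}x^{\varrho-w(\varrho-\beta_S)}.
\]
Here $\varrho$ is a Weyl vector, $w$ runs over the Weyl group, $S$ runs over finite sets of pairwise orthogonal elements of $\tilde I\setminus I$, and $\beta_S$ is the sum of their degrees. Both $\varrho-\alpha$ and $\varrho-\beta_S$ are strictly dominant, so only $w=1$ contributes to $x^\alpha$.

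Suppose that fundamental vectors $\beta$ and $\gamma$ are orthogonal. Then $\beta/|\beta|-\gamma/|\gamma|$ has level zero and non-positive square, so it vanishes. Thus $\beta$ and $\gamma$ are proportional and isotropic. Both claims follow.
\end{proof}

\subsection{Normal words}\label{s4.3}

Let $\Lambda$ be a weight with value $0$ on the coroots of the arm vertices and value $2m+1$ on all other simple coroots. Let $B(\Lambda)$ be the crystal of the simple $\mathfrak{g}$-module $V(\Lambda)$, with highest weight element $b_0$ and operators $\tilde e_i$ and $\tilde f_i$, see \cite{JKK}. Only the finitely many $i\in\tilde I$ with $|\beta_i|\leq m$ will matter.

Put $J=I\setminus\{(1,1),(2,1)\}$ and order $\tilde I$ linearly, so that $J$ comes first. Call a word $i_1i_2\dots i_h$ in $\tilde I$ \emph{normal} if, for each $r$,
\begin{itemize}
\item the element $b_r=\tilde f_{i_r}b_{r-1}$ is non-zero;
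\item $i_r$ is the least $i$ such that $\tilde e_ib_r\neq0$.
\end{itemize}
The degree of a word is the sum of the degrees of its letters.

\begin{theorem}\label{thm2}
For every prime power $q$, the coefficient $\mathbf{k}_{\lambda,\mu}^\nu(q)$ is the number of normal words of degree $\tau$ whose last letter is not in $J$. Given the degrees and the relative order of its letters, a word can be tested for normality in polynomial time.
\end{theorem}

\begin{proof}
No imaginary simple root is orthogonal to $\Lambda$. So the character formula of \cite{Bo} shows that the Hilbert series of $V(\Lambda)$ is
\[
M\sum_w\mathrm{sgn}(w)x^{\Lambda+\varrho-w(\Lambda+\varrho)}.
\]
The terms in which $w$ involves the reflection at $0$ have level greater than $2m$. The other terms add up to $\Delta$. Up to level $m$, the Hilbert series is therefore $M\Delta=U$.

The Levi subalgebra with simple roots $J$ is of finite type, with Weyl denominator $\Delta_J$, and $V(\Lambda)$ is integrable over it. Vectors of degree $\tau$ have a $J$-dominant weight. At the arm vertices this holds because $\lambda$, $\mu$ and $\nu$ are partitions. At $0$ it holds because the pairing of $\tau$ with the simple root is at most $2m$. Hence $[x^\tau]\Delta_JU$ is the number of elements of $B(\Lambda)$ of degree $\tau$ which are killed by all $\tilde e_i$ with $i\in J$.

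Every element of $B(\Lambda)$ comes from a unique normal word, found by repeatedly applying the least possible $\tilde e_i$. The element is killed by all $\tilde e_i$ with $i\in J$ exactly when the last letter is not in $J$. Now apply Lemma~\ref{lem2}.

For the second claim we use \cite[Sections~4 and~5]{JKKS}. There are strict embeddings $B(\infty)\to B(\infty)\otimes B_i$, and $B(\Lambda)$ is the component of the highest weight element in $B(\infty)\otimes T_\Lambda\otimes C$. Here $B_i$ is an explicit crystal on $\mathbb{Z}_{\geq0}$, while $T_\Lambda$ and $C$ have one element each. To test a word of length $h$, we only need the operators indexed by its own letters. Iterate the embeddings $h+1$ times cyclically through these letters. For all elements in question, the factor in $B(\infty)$ is then the highest weight element. So each of them is a list of at most $h(h+1)$ integers, on which the operators act by the tensor product rule.
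\end{proof}

\begin{example}
Let $\lambda=\mu=\nu=(1^3)$. Then $\tau$ is the minimal imaginary root of $\tilde E_6$ and the only fundamental vector of level at most $3$. There are $q+6$ indecomposable representations of this dimension and the Kac--Moody root multiplicity is $6$, so $c_\tau(q)=q$. The Steinberg character of $GL_3(q)$ occurs $q+1$ times in its own square. In Theorem~\ref{thm2}, this counts $q$ words with one letter and one word in the alphabet $I$.
\end{example}

\section{Fundamental vectors}\label{s5}

\subsection{Pieces}\label{s5.1}

From now on, $\alpha$ is a fundamental vector, $n=|\alpha|$ and $D=-(\alpha,\alpha)$. For a vector $\gamma$ of level $s$, put
\begin{equation}\label{eq6}
\zeta(\gamma)=-(\alpha,\gamma)=s\Big(n-\sum_a\alpha_1^a\Big)+\sum_{a,i}\gamma_i^a(\alpha_1^a-\alpha_i^a).
\end{equation}
This is non-negative if $\gamma$ has non-negative entries, and $\zeta(\alpha)=D$.

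A \emph{piece} of $\alpha$ is a lattice vector $\gamma$ such that $0\leq\gamma_i^a\leq\alpha_i^a$ for all $a$ and $i$, and $0<|\gamma|<n$. We set
\[
E(\gamma)=(\gamma,\gamma)+\zeta(\gamma)=E(\alpha-\gamma).
\]

\begin{lemma}\label{lem4}
Assume that $D\geq4n$.
\begin{enumerate}[$($a$)$]
\item\label{lem4.1} Every piece $\gamma$ satisfies $E(\gamma)\geq2$.
\item\label{lem4.2} If $\alpha$ is a sum of pieces $\beta_j$ of level less than $27n/28$, then $\sum_jE(\beta_j)\geq D/784$.
\end{enumerate}
\end{lemma}

Claim~\eqref{lem4.1} is close to Crawley-Boevey's analysis of the fundamental region in \cite{CB}.

\begin{proof}
Let $p=|\gamma|/n$. Since $\gamma-p\alpha$ has level zero,
\begin{equation}\label{eq7}
(\gamma,\gamma)+2p\zeta(\gamma)-p^2D\geq0,\qquad\text{that is,}\qquad E(\gamma)\geq p^2D+(1-2p)\zeta(\gamma).
\end{equation}
For \eqref{lem4.1}, we may assume $p\leq1/2$. If $(\gamma,\gamma)>0$, then $(\gamma,\gamma)\geq2$ and we are done. Otherwise \eqref{eq7} gives $\zeta(\gamma)\geq pD/2$, and then $E(\gamma)\geq pD/2\geq2$.

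For \eqref{lem4.2}, suppose first that some $\beta_j$ has level greater than $n/4$. Applying \eqref{eq7} to the one of $\beta_j$ and $\alpha-\beta_j$ with smaller level gives $E(\beta_j)\geq D/28^2$. Otherwise, $\sum E(\beta_j)\geq\frac12\sum\zeta(\beta_j)=D/2$.
\end{proof}

\subsection{Labels}\label{s5.2}

If $D$ is small compared with $n^2$, then each $\alpha^a$ is either close to a rectangle with few rows or has short rows.

\begin{lemma}\label{lem5}
There is $\epsilon>0$ with the following property. If $D<\epsilon n^2$, then there are $T\subset\{1,2,3\}$ and positive integers $k_a\leq6$, for $a\in T$, such that $\sum_{a\in T}1/k_a=1$ and $\alpha_1^a-\alpha^a_{k_a+1}\geq n/7$ for all $a\in T$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples with $D/n^2\to0$ in which each $\alpha_i^a/n$ converges to some $p_i^a$. We have $\sum_ip_i^a\leq1$. Since $\alpha_i^a/n\leq1/i$, the sums of squares converge as well. By \eqref{eq6} with $\gamma=\alpha$, we get $\sum_ap_1^a=1$ and $\sum_i(p_i^a)^2=p_1^a$.

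Let $T$ consist of those $a$ for which $p_1^a>0$. For such $a$, the last equality forces $p^a$ to consist of $k_a$ entries $1/k_a$ followed by zeros. The equation $\sum_{a\in T}1/k_a=1$ implies $k_a\leq6$. So the claim holds for late members of the sequence, a contradiction.
\end{proof}

If $D<\epsilon n^2$, fix $T$ and $k_a$ as in Lemma~\ref{lem5}. Otherwise put $T=\varnothing$. The \emph{label} of the box in row $i$ and column $j$ of $\alpha^a$ is the positive integer
\[
i\quad\text{if } a\in T,\qquad\qquad \alpha_1^a-j+1\quad\text{if } a\notin T.
\]
For a piece $\gamma$, let $L(\gamma)$ be the sum, over all $a$ and $i$, of the labels of the last $\gamma_i^a$ boxes in row $i$ of $\alpha^a$. Note that $L(\gamma)\geq|\gamma|$.

\begin{lemma}\label{lem6}
\begin{enumerate}[$($a$)$]
\item\label{lem6.1} All labels are $O(1+D/n)$.
\item\label{lem6.2} If $D>0$ and $\gamma$ is a piece of level $s\leq n/28$, then $L(\gamma)=O(E(\gamma))$.
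\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta$ and $E$ for the values at $\gamma$, and put $\Sigma=\sum_{a\notin T}\sum_i(\gamma_i^a)^2$. By \eqref{eq6}, the indices $a\notin T$ contribute at most $\zeta+\Sigma$ to $L(\gamma)$.

Let $T=\varnothing$. All labels are at most $n\leq D/(\epsilon n)$. By \eqref{eq7}, we have $E\geq\epsilon s^2+\zeta/2$, while $L(\gamma)\leq\zeta+3s^2$. This proves both claims.

Let $T\neq\varnothing$. Call a box a \emph{tail box} if it lies below row $k_a$ of $\alpha^a$, for some $a\in T$. By \eqref{eq6}, the number $z$ of tail boxes is at most $7D/n$. For $a\in T$, the partition $\alpha^a$ has at most $6+z$ rows and $\alpha_1^a\geq(n-z)/k_a$. As $\alpha$ is fundamental, the latter gives $\sum_{a\notin T}\alpha_1^a\leq z$. This proves \eqref{lem6.1}.

Let $v=\sum_{a\in T}\sum_{i>k_a}\gamma_i^a$. By \eqref{eq6}, we have $vn\leq7\zeta$. Hence
\[
L(\gamma)\leq18s+vn+\zeta+\Sigma\leq18s+8\zeta+\Sigma .
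\]
The Cauchy--Schwarz inequality, applied to the first $k_a$ entries of $\gamma^a$, gives $\sum_{a\in T}\sum_i(\gamma_i^a)^2\geq s^2-2sv$. Since $2sv\leq\zeta/2$, we obtain $E\geq\zeta/2+\Sigma$. It remains to show that $s=O(E)$.

If $T\neq\{1,2,3\}$, then $\Sigma\geq s$. If $v>0$, then $\zeta\geq n/7\geq s$. In the remaining case, let $\delta$ be the rational vector of level $1$ for which $\delta^a$ consists of $k_a$ entries $1/k_a$. Then $(\gamma,\gamma)=\sum_{a,i}(\gamma_i^a-s\delta_i^a)^2$. If some $\gamma_i^a$ is less than $s\delta_i^a/2$, this is at least $s^2/144$. Otherwise $\gamma-s\delta/2$ has non-negative entries, so
\[
\zeta\geq s\zeta(\delta)/2\geq sz/12 .
\]
Finally, $z\geq1$, because $z=0$ would give $(\alpha,\alpha)\geq0$ by Cauchy--Schwarz.
\end{proof}

\section{Counting imaginary simple roots}\label{s6}

\subsection{Short expansions}\label{s6.1}

Let $f\in\mathbb{Z}((t))$ depend on $\alpha$ and possibly on some further data. We say that $f$ has \emph{size} $O(L)$ if $f=\sum_wf_w$, where
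\begin{itemize}
\item $w$ runs over the binary strings of some length $O(L+1)$;
\item $f_w\in\mathbb{Z}((t))$ and $\|f_w\|\leq2^{O(L+1)}$;
\item $[t^k]f_w$ can be computed from the data and $w$ in time polynomial in $n$ and $|k|$.
\end{itemize}
The strings will encode combinatorial objects, and $f_w=0$ if $w$ is not a valid code.

Let $\Omega^\circ$ be the sum of those $\Omega_\kappa$ for which $\kappa_1'<27n/28$. Take $\Xi\in\{\Omega,\Omega^\circ\}$ and $y\in\{1-q,-q\}$. Take partitions $\mu^a\subset\alpha^a$ and $\rho^a$ such that $p=|\alpha^a/\mu^a|-|\rho^a|$ is non-negative and does not depend on $a$. Let $L$ be the sum of all labels in the three skew diagrams $\alpha^a/\mu^a$. Put
\[
G=\Big\langle\Pow(\Xi,y)\prod_aQ'_{\rho^a}(X_a),\ \prod_as_{\alpha^a/\mu^a}(X_a)\Big\rangle,
\]
\[
\mathbf{d}_0=\max_\sigma\Big(\ell(\sigma)+\sum_j\binom{\sigma_j}{2}-p-\sum_a\en\big(\alpha^a-\mu^a,\ \sigma\cup(\rho^a)'\big)\Big).
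\]
Here $\sigma$ runs over the partitions of $p$, subject to $\sigma_1<27n/28$ if $\Xi=\Omega^\circ$.

\begin{lemma}\label{lem7}
We have $\deg G\leq\mathbf{d}_0$. For any given integer $\mathbf{d}\geq\mathbf{d}_0$, the series $t^{\mathbf{d}}G$ has size $O(L)$.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to monomials.} By Jacobi--Trudi, pairing with $s_{\alpha^a/\mu^a}$ is a signed sum of the coefficients of the distinct monomials $X_a^u$ with
\[
u_i=(\alpha_i^a-i)-(\mu^a_{w(i)}-w(i)),
\]
where $w$ is a permutation. Both sequences $\alpha_i^a-i$ and $\mu_i^a-i$ are decreasing. Undoing the inversions of $w$ one at a time shows that $u$ dominates $\alpha^a-\mu^a$ after sorting, and that $\sum iu_i\leq\sum i(\alpha_i^a-\mu_i^a)$. We call this the \emph{row expansion}.

For the \emph{column expansion}, we first make the substitution $X_a\mapsto-X_a$, which changes the signs of all power sums and commutes with $\Pow$. Up to a sign, it transposes the skew diagram. We also rotate the diagram by $180^\circ$, so that column $j$ becomes row $\alpha_1^a-j+1$, and then apply the row expansion.

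Suppose that we use rows for $a\in T$ and columns for $a\notin T$. Then every monomial $x^u$ which occurs satisfies
\begin{equation}\label{eq8}
\sum_{a,i}iu_i^a\leq L.
\end{equation}

By \eqref{eq1}, $Q'_\kappa(\pm X_a)$ is a sum of terms $\pm t^{\ch(S)}X_a^{\mathrm{content}(S')}$. Here $S$ and $S'$ are semistandard tableaux of equal shapes (for $+$) or of conjugate shapes (for $-$), and $S$ has content $\kappa$. By the RSK correspondence or its dual, such a pair is encoded by $\kappa$ and a word having the content of $S'$.

\emph{Step 2: expanding the power.} By Step~1, we can write $\Xi=1-\sum_eg_ex^{u(e)}$. Here a \emph{letter} $e$ consists of a non-empty partition $\kappa$ and three pairs $(S_a,S_a')$, and
\[
g_e=\pm q^{d(e)}/b_\kappa,\qquad d(e)=\mathrm{n}(\kappa)-|\kappa|-\sum_a\ch(S_a).
\]
Extend $g$ multiplicatively, and $u$ and $d$ additively, to words. Unique factorization into Lyndon words, see \cite{Re}, gives $\Xi=\prod_v(1-g_vx^{u(v)})$, where $v$ runs over the Lyndon words. Define $\Gamma_r(g)\in\mathbb{Z}((t))$ by
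\[
\sum_{r\geq0}\Gamma_r(g)z^r=\Pow(1-gz,y)=\prod_{d\geq 1}\big(1-\psi_d(g)z^d\big)^{y_d}.
\]
Then $\Pow(\Xi,y)$ is a sum over all words. The word with Lyndon factorization $v_1^{r_1}v_2^{r_2}\cdots$ contributes its monomial times $\prod_j\Gamma_{r_j}(g_{v_j})$. The product formula computes the coefficients of this series in polynomial time.

We have $\Gamma_r(q^ig)=q^{ri}\Gamma_r(g)$. Let $g\in\mathbb{Z}[[t]]$. As $\deg y_d\leq d$, we have $\deg\Gamma_r(g)\leq r$. Moreover, $\|y_d\|\leq4^d$, and $\|\psi_d(g)\|\leq\|g\|^d$ because $g$ has integer coefficients. Evaluating the majorant $\prod_d(1-\|g\|^dz^d)^{-4^d}$ at $z=1/(8\|g\|)$ gives $\|\Gamma_r(g)\|\leq2^{O(r)}\|g\|^r$.

\emph{Step 3: the terms.} We have written $G$ as a sum of terms, each indexed by a word together with a pair of tableaux for each $\rho^a$. For a given term, let $\sigma$ consist of the column lengths of all partitions $\kappa$ in the word. Let $\chi_a$ be the total charge of all tableaux $S$ belonging to the $a$-th alphabet. The word has at most $\ell(\sigma)$ letters. By Step~2, the term has degree at most
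\[
\mathbf{d}'=\ell(\sigma)+\sum_j\binom{\sigma_j}{2}-p-\sum_a\chi_a
\]
and norm at most $2^{\mathbf{d}'+O(p)}$.

Put $\en_a=\en(\alpha^a-\mu^a,\sigma\cup(\rho^a)')$. If the row expansion is used for $a$, then $\chi_a\geq\en_a$. Indeed, the shape of each $S'$ dominates its content, so Lemma~\ref{lem1} gives a matrix for each pair of tableaux, with the content of $S'$ as its row sums. Placing these matrices side by side gives $\chi_a\geq\en(u^a,\sigma\cup(\rho^a)')$, and $u^a$ dominates $\alpha^a-\mu^a$. Using rows for all three alphabets, we conclude that $\deg G\leq\mathbf{d}_0$.

Now use rows for $a\in T$ and columns for $a\notin T$. For $a\notin T$, we have $\chi_a\geq0$ and $\en_a\leq\sum_i\binom{\alpha_i^a-\mu_i^a}{2}$. The latter is at most the sum of the labels in $\alpha^a/\mu^a$, since the labels in a row are distinct. Hence $\mathbf{d}'\leq\mathbf{d}_0+L$. As $p\leq L$, each term of $t^{\mathbf{d}}G$ has norm at most $2^{O(L)}$.

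Finally, a term is determined by the sequence of its partitions $\kappa$ and by the concatenated RSK words for the three alphabets. The partitions take $O(p)$ bits. By \eqref{eq8}, the RSK words take $O(L)$ bits when their letters are written in unary.
\end{proof}

\subsection{The case of large $D$}\label{s6.2}

Our main term is the series
\[
W=\frac{q^{1+D/2}}{H_{\alpha^1}H_{\alpha^2}H_{\alpha^3}},
\]
which has non-negative integer coefficients. The next statement says that the $k$-th correction to it has a description of length $O(k)$, however large $\alpha$ is.

\begin{proposition}\label{prop1}
There is an absolute positive integer $A$ such that the following holds whenever $D\geq4000n$. We have $\mathbf{c}_\alpha=W\big(1+\sum_{k\geq1}r_kt^k\big)$ with
\[
r_k=\sum_{w\in\{0,1\}^{Ak}}\phi(k,w),
\]
where the $\phi(k,w)$ are integers of absolute value at most $2^{Ak}$, computable from $\alpha$, $k$ and $w$ in time polynomial in $n$ and $k$.
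\end{proposition}

\begin{proof}
We will use the following identity. If $\alpha=\sum_j\beta_j$, then
\begin{equation}\label{eq9}
\sum_j\Big(\binom{|\beta_j|}{2}-|\beta_j|-\sum_{a,i}\binom{(\beta_j)_i^a}{2}\Big)=-\frac12\sum_j(\beta_j,\beta_j)=\frac D2-\frac12\sum_jE(\beta_j).
\end{equation}

\emph{Step 1: large $k$.} Apply Lemma~\ref{lem7} with $y=1-q$ and all $\mu^a$ and $\rho^a$ empty. For each $\sigma$, choose three matrices which realize the energies. Their $j$-th columns form a vector $\beta_j$ of level $\sigma_j$, and $\alpha=\sum\beta_j$. By \eqref{eq9}, the quantity to be maximized is $\ell(\sigma)+D/2-\frac12\sum E(\beta_j)$.

For $\Xi=\Omega$, Lemma~\ref{lem4}\eqref{lem4.1} gives $\mathbf{d}_0\leq1+D/2$. By Lemma~\ref{lem6}\eqref{lem6.1}, we have $L=O(D)$. Since $\|H_{\alpha^a}\|\leq2^n$, the series $\mathbf{c}_\alpha/W$ lies in $\mathbb{Z}[[t]]$ and has size $O(D)$. As $|[t^k]f|\leq2^k\|f\|$, this proves the claim about $r_k$ for $k>D/4000$.

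For $\Xi=\Omega^\circ$, Lemma~\ref{lem4}\eqref{lem4.2} gives
\begin{equation}\label{eq10}
\mathbf{d}_0\leq n+D/2-D/1568\leq D/2-D/4000.
\end{equation}

\emph{Step 2: isolating a long column.} All terms of $\Omega-\Omega^\circ$ have level greater than $n/2$. So, at level $n$,
\[
-\Pow(\Omega,1-q)=-\Pow(\Omega^\circ,1-q)+(q-1)(\Omega-\Omega^\circ)\Pow(\Omega^\circ,-q).
\]
By \eqref{eq10}, the first summand does not affect $[t^k](\mathbf{c}_\alpha/W)$ for $0\leq k\leq D/4000$.

In the second summand, consider $\Omega_\kappa$, where $|\kappa|\leq n$ and $\kappa$ has columns $\pi_0,\dots,\pi_l$. Write $\pi_0=n-s$. Then $\pi_1+\dots+\pi_l\leq s\leq n/28$. Apply \eqref{eq3} in each alphabet, and expand the factor with one column by \eqref{eq2}. This writes the contribution of the second summand to $\mathbf{c}_\alpha/W$ as a sum of series $F_\omega$. They are indexed by the data $\omega=(\kappa,(\rho^a),(\mu^a))$, where $\rho^a$ is as in \eqref{eq3}, $\mu^a\subset\alpha^a$ and $|\mu^a|=|\kappa|-|\rho^a|$. Explicitly, $F_\omega=f\,t^{\mathbf{d}}G$, where $G$ is the series of Lemma~\ref{lem7} for $\Xi=\Omega^\circ$ and $y=-q$, and
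\[
f=\frac{1-t}{b_\kappa}\prod_aR_{\kappa\rho^a}\,(t)_{|\mu^a|}\,\frac{H_{\alpha^a}}{H_{\mu^a}},\qquad
\mathbf{d}=\frac D2-\mathrm{n}(\kappa)+|\kappa|+\sum_{a,i}\binom{\mu_i^a}{2}.
\]
By Section~\ref{s2}, we have $f\in\mathbb{Z}[[t]]$ and $\|f\|\leq2^{O(s+1)}$.

If $s=0$, there is one datum, with $F_\omega=(1-t)(t)_n^2$. This series has constant term $1$ and bounded norm.

\emph{Step 3: small $k$.} Let $s>0$. Choose $\sigma$ and three matrices which realize $\mathbf{d}_0$. Adjoin $\mu^a$ to the $a$-th matrix as an extra column. The new matrix has row sums $\alpha^a$ and column sums
\[
\pi_0+\textstyle\sum_i\theta_i,\quad \pi_1-\theta_1,\ \dots,\ \pi_l-\theta_l,\quad\sigma_1,\ \sigma_2,\ \dots,
\]
for some $\theta_i\geq0$ depending on $a$. Transfers out of the extra column bring the column sums to $\pi_0,\dots,\pi_l,\sigma_1,\sigma_2,\dots$. The three matrices now give a decomposition of $\alpha$ into pieces $\beta_0,\beta_1,\dots,\beta_{l+\ell(\sigma)}$, where $\beta_0^a\leq\mu^a$ entrywise. Put $\gamma=\alpha-\beta_0$. By \eqref{eq9} and Lemma~\ref{lem4}\eqref{lem4.1},
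\[
\mathbf{d}_0-\mathbf{d}\leq\ell(\sigma)-\frac12\sum_{j\geq0}E(\beta_j)\leq-\frac12E(\gamma).
\]
The piece $\gamma$ has level $s$ and $\gamma^a\geq\alpha^a-\mu^a$ entrywise. So $L(\gamma)\geq\max\{s,L\}$, with $L$ as in Lemma~\ref{lem7}. By Lemmata~\ref{lem6}\eqref{lem6.2} and~\ref{lem7}, the series $F_\omega$ has size $O(s+L)$ and degree at most $-c(s+L)$, for an absolute constant $c>0$.

It follows that $\mathbf{c}_\alpha/W$ has constant term $1$. It also follows that, for $1\leq k\leq D/4000$, only data with $s+L\leq k/c$ contribute to $r_k$. Such a datum is encoded by $O(k)$ bits. Indeed, $s$, the columns $\pi_1,\dots,\pi_l$ and the partitions $\rho^a$ take $O(s)$ bits. The partition $\mu^a$ is determined by the sorted list of labels in $\alpha^a/\mu^a$, which we write in unary. Appending the string which indexes a term of $F_\omega$ gives the required formula for $r_k$.
\end{proof}

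\subsection{The case of small $D$}\label{s6.3}

\begin{proposition}\label{prop2}
If $D<4000n$, then the polynomial $\mathbf{c}_\alpha$ can be computed in time polynomial in $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem6}\eqref{lem6.1}, there is an absolute constant $R$ such that $\alpha^a$ has at most $R$ rows if $a\in T$, and at most $R$ columns if $a\notin T$. All series below have degree $O(n^2)$ in $q$. Since the result is a polynomial, we may truncate them at $t^{O(n^2)}$. Their coefficients then have polynomially many digits.

Assume that $T\neq\{1,2,3\}$. By Step~1 of the proof of Lemma~\ref{lem7}, we may specialize $X_a$ to $x_{a,1}+\dots+x_{a,R}$ for $a\in T$, and to the negative of this alphabet for $a\notin T$. Up to level $n$, there are only polynomially many monomials, so it suffices to compute $\Omega$. By \eqref{eq1}, $Q'_\kappa$ vanishes on a negative alphabet with $R$ letters unless $\kappa_1\leq R$. This leaves polynomially many $\kappa$. For these, the $Q'_\kappa$ are computed recursively from \eqref{eq2} and \eqref{eq3}, with the Schur functions evaluated as determinants.

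Assume that $T=\{1,2,3\}$. Then $\alpha$ is supported on a subquiver with at most $3R$ vertices. Hua's formula \cite{Hu} says that
\[
M=\Pow\Big(\sum_{\beta_1\geq\beta_2\geq\cdots}\ \prod_{j\geq1}\frac{q^{-(\beta_j,\beta_j)/2}\,x^{\beta_j}}{(t)_{\beta_j-\beta_{j+1}}},\ q-1\Big).
\]
Here the $\beta_j$ are dimension vectors, compared vertex by vertex and eventually zero, and $(t)_\beta$ is the product of $(t)_{\beta(i)}$ over all vertices $i$. There are polynomially many dimension vectors below $\alpha$. So the inner sum is computed by dynamic programming, with the states $(\beta_j,\beta_1+\dots+\beta_j)$. This gives $\mathbf{c}_\alpha=-[x^\alpha]M^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{s6.4}

Put $q_0=2\cdot4^A$, with $A$ as in Proposition~\ref{prop1}, and let $q\geq q_0$ be a prime power. We first construct sets $\mathcal{C}_\alpha$ of cardinality $c_\alpha(q)$ whose elements can be recognized in polynomial time.

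If $D<4000n$, then $c_\alpha(q)$ can be computed in polynomial time by Proposition~\ref{prop2} and Lemma~\ref{lem3}. For $D=0$, this is done recursively along the ray through $\alpha$. We take $\mathcal{C}_\alpha=\{1,\dots,c_\alpha(q)\}$.

Let $D\geq4000n$. Denote by $W_k$ the value at $q$ of the polynomial part of $t^kW$. This is a non-negative integer which can be computed in polynomial time. We have $W_k\leq q^{-k}W_0$, and $W_k=0$ for $k>1+D/2$. Since $\mathbf{c}_\alpha$ equals its own polynomial part, Lemma~\ref{lem3} and Proposition~\ref{prop1} give
\[
c_\alpha(q)=\Big(W_0-\sum_{k=1}^{1+D/2}4^{Ak}W_k\Big)+\sum_{k=1}^{1+D/2}\ \sum_{w\in\{0,1\}^{Ak}}\big(\phi(k,w)+2^{Ak}\big)W_k .
\]
The first bracket is non-negative by the choice of $q_0$, and so is each summand of the double sum. All of them are integers which can be computed in polynomial time. Let $\mathcal{C}_\alpha$ consist of the following objects:
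\begin{itemize}
\item the positive integers not exceeding the first bracket;
\item the triples $(k,w,j)$ with $1\leq j\leq(\phi(k,w)+2^{Ak})W_k$.
\end{itemize}

Now apply Theorem~\ref{thm2} with these sets. An imaginary letter is written as a vector $\alpha$ followed by an element of $\mathcal{C}_\alpha$, and such letters are ordered lexicographically. A word of degree $\tau$ has $O(m^2)$ letters, each of level at most $m$, so it has polynomial length. Its letters, its degree and its normality can all be checked in polynomial time. The words in Theorem~\ref{thm2} are therefore the required witnesses. The cases $m<\max\{k,l\}$ and $m=0$ are immediate from \eqref{eq4}. \qed

For $k=l=m$, the coefficient $\mathbf{k}_{\lambda,\mu}^\nu(q)$ is a polynomial with non-negative coefficients by \cite{Le}, so its vanishing does not depend on $q$. This gives a consequence for small fields as well.

\begin{corollary}
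For every prime power $q$, the problem of deciding whether the unipotent $GL_m(q)$-module $\mathbf{S}^\nu$ occurs in $\mathbf{S}^\lambda\otimes\mathbf{S}^\mu$ is in $\mathsf{NP}$.
\end{corollary}

\end{document}
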